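\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\be}{\mathbf{e}}
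\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mel}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{A short proof of the congruences between signed $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corpuz and Lei proved that congruent non-ordinary eigenforms of weight $k<p$ have congruent signed $p$-adic $L$-functions, and deduced a formula relating their Iwasawa invariants. We give a shorter proof, valid for any coefficient field. It uses only the twisted $L$-values at $s=1$, and it replaces Ihara's lemma by an elementary argument with the Hecke relation at $p$. We also compare the signed Selmer groups directly and recover the application to the main conjecture.
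\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Under suitable hypotheses, a congruence between two $p$-ordinary eigenforms is inherited by their $p$-adic $L$-functions \cite{Vat}. Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} used this to carry Iwasawa invariants, and with them the main conjecture, from one form to the other.

At a non-ordinary prime, the $p$-adic $L$-functions of \cite{MTT} are unbounded. One works instead with the bounded signed functions of Pollack \cite{Pol}, Sprung \cite{Spr} and Lei--Loeffler--Zerbes \cite{LLZ10}, and with signed Selmer groups modelled on those of Kobayashi \cite{Kob}. Corpuz and Lei \cite{CL} established the Greenberg--Vatsal theorem for these objects. Our purpose is to simplify their proof.

Fix an isomorphism $\mathbb{C}\cong\mathbb{C}_p$. Let $f\in S_k(\Gamma_1(N_f),\epsilon_f)$ and $g\in S_k(\Gamma_1(N_g),\epsilon_g)$ be normalized eigenforms, where $k\ge2$, $p\nmid N_fN_g$ and $\mathrm{lcm}(N_f,N_g)\ge4$. Let $E/\Qp$ be any finite extension containing their Fourier coefficients, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Both forms are taken to be non-ordinary, so $a_p(f),a_p(g)\in\varpi\cO$. Let $\Sigma_0$ be the set of primes dividing $N_fN_g$. Two assumptions are in force throughout.

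\begin{assumption}\label{as:FL}
$p>k$.
\end{assumption}

\begin{assumption}\label{as:cong}
For some $r\ge1$, we have $a_m(f)\equiv a_m(g)\bmod\varpi^r$ whenever $\gcd(m,N_fN_g)=1$.
\end{assumption}

By a theorem of Fontaine \cite[Theorem~2.6]{Edi}, the residual representations of $f$ and $g$ are absolutely irreducible, even on $G_{\Qp}$. Assumption~\ref{as:cong} with $r=1$ therefore says exactly that they are isomorphic.

For $0\le i\le p-2$ and $\natural\in\{\sharp,\flat\}$, let $L_p(f,\natural,\omega^i)$ be the $\omega^i$-component of the signed $p$-adic $L$-function, normalized by a cohomological period. Its Iwasawa invariants are written $\mu(f,\omega^i)^\natural_\an$ and $\lambda(f,\omega^i)^\natural_\an$. Let $\cE_\ell(f,\omega^i)$ be the power series interpolating the Euler factor at $\ell$, and let $\be_\ell(f,\omega^i)$ be its $\lambda$-invariant. The main theorem is the following.

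\begin{lthm}\label{thmA}
The signed $p$-adic $L$-functions of $f$ and $g$ lie in $\cO\lb X\rb$. The cohomological periods can be chosen so that, for all $i$ and $\natural$,
\begin{equation}\label{eq:main}
L_p(f,\natural,\omega^i)\prod_{\ell\in\Sigma_0}\cE_\ell(f,\omega^i)\equiv
L_p(g,\natural,\omega^i)\prod_{\ell\in\Sigma_0}\cE_\ell(g,\omega^i)\mod\varpi^r.
\end{equation}
Moreover, $\mu(f,\omega^i)^\natural_\an$ vanishes if and only if $\mu(g,\omega^i)^\natural_\an$ does, and then
\[
\lambda(f,\omega^i)^\natural_\an=\lambda(g,\omega^i)^\natural_\an+\sum_{\ell\in\Sigma_0}\bigl(\be_\ell(g,\omega^i)-\be_\ell(f,\omega^i)\bigr).
\]
\end{lthm}

This contains \cite[Theorems~A, 3.13 and~4.5]{CL}, where $E/\Qp$ is required to be unramified.

The proof has two steps. In Section~\ref{sec:symbols} we show that the $\Sigma_0$-depleted modular symbols of $f$ and $g$ are congruent. Besides multiplicity one, this requires knowing that depletion does not kill a symbol modulo $\varpi$. In \cite{CL} that fact comes from the higher weight Ihara lemma of Diamond--Flach--Guo \cite{DFG}. For non-ordinary forms we obtain it from the formula for $T_p$ (Lemma~\ref{lem:deplete}).

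In Section~\ref{sec:signed} we show that divisibility by $\varpi$ of a pair of signed functions can be read off from the values at $s=1$ (Lemma~\ref{lem:detect}). The argument of \cite{CL} instead glues the Mazur--Tate elements of all $k-1$ critical twists by the Chinese remainder theorem, and controls the denominators by sharpening an estimate of Perrin-Riou. That construction is the source of the hypothesis on $E$, and none of it is needed here. The two steps are combined in Section~\ref{sec:cong} and \S\ref{sec:an}. Apart from the existence of the objects in its statement, Theorem~\ref{thmA} thus rests only on Fontaine's theorem and on the multiplicity one theorem of Faltings--Jordan, both of which are also used in \cite{CL}.

In \S\ref{sec:alg} we turn to the dual signed Selmer groups $\cX^\natural(f)^{\omega^i}$, whose invariants carry the subscript $\alg$. Here the forms are taken to be new, as is implicit in the description of their Euler factors in \cite{CL}. The signed main conjecture asserts that $L_p(f,\natural,\omega^i)/\xi_f$ generates the characteristic ideal of $\cX^\natural(f)^{\omega^i}$, where the polynomial $\xi_f$ describes the image of the Coleman map.

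\begin{lthm}\label{thmB}
Let $f$ and $g$ be newforms with $L_p(f,\natural,\omega^i)$ and $L_p(g,\natural,\omega^i)$ non-zero. Then $\cX^\natural(f)^{\omega^i}$ and $\cX^\natural(g)^{\omega^i}$ are torsion. If one of them has $\mu$-invariant zero, so does the other, and
\[
\lambda(f,\omega^i)^\natural_\alg+\deg\xi_f=\lambda(g,\omega^i)^\natural_\alg+\deg\xi_g+\sum_{\ell\in\Sigma_0}\bigl(\be_\ell(g,\omega^i)-\be_\ell(f,\omega^i)\bigr).
\]
\end{lthm}

In \cite{CL} a single polynomial $\xi_{i,\natural}$ is used for both forms. The two degrees then cancel, which gives \cite[Theorem~B]{CL}. We keep them apart because the image of the sharp Coleman map can acquire an extra zero for special values of $a_p$; see the computation in \cite[\S2.3]{HL}. The distinction has no effect on the next statement, which is \cite[Theorem~C]{CL}.

\begin{lthm}\label{thmC}
Let $f$ and $g$ be newforms whose analytic and algebraic $\mu$-invariants for $(i,\natural)$ all vanish. Then the signed main conjectures for $\cX^\natural(f)^{\omega^i}$ and $\cX^\natural(g)^{\omega^i}$ are equivalent.
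\end{lthm}

The closest earlier work is that of Gajek-Leonard and Lei \cite{GL1}. They relate the signed functions to the Mazur--Tate elements of a single twist, compute the invariants of the latter when $\mu^\sharp=\mu^\flat$, and use this to reprove the comparison of invariants for newforms of equal level. Lemma~\ref{lem:row} is a special case of their relation, and the degree count in Lemma~\ref{lem:detect} is theirs; see \cite[Theorem~4.1]{PW} for weight two and \cite{GL2} for another normalization. Adachi \cite{Ada} uses such a count to obtain congruences for quadratic twists of elliptic curves at $p=2$. The reduction of the logarithmic matrix modulo $\varpi$ already appears in \cite{CL}, and the use of multiplicity one follows \cite{Vat}. What we add on the analytic side is the formulation of Lemma~\ref{lem:detect}, which gives integrality and the congruence modulo $\varpi^r$ with no hypothesis on $\mu$, and the proof of Lemma~\ref{lem:deplete}, which handles the change of level and for which we know of no earlier source.

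The comparison of signed Selmer groups is due to Hatley--Lei \cite{HL}, whose proof first rules out finite submodules of the duals. We bypass that step by taking a determinant, a standard device in the theory of Selmer complexes \cite{Nek}. A version of Theorem~\ref{thmC} based on Kato's zeta elements is proved in \cite{KLP}.

\subsection{Notation}
Let $\QQ_\infty=\QQ(\mu_{p^\infty})$. The cyclotomic character $\chi$ identifies $\cG_\infty=\Gal(\QQ_\infty/\QQ)$ with $\Zp^\times=\Delta\times(1+p\Zp)$, and $\omega$ is the Teichm\"uller character of $\Delta$. Choose a topological generator $\gamma$ of $1+p\Zp$, and identify $\Lambda=\cO\lb 1+p\Zp\rb$ with $\cO\lb X\rb$ by $\gamma\mapsto1+X$.

We fix $i$ from now on. For $a\in\Zp^\times$, let $\sigma_a\in\Lambda^\times$ be the image of $a$ under the map $\cO\lb\Zp^\times\rb\to\Lambda$ given by $\omega^i$ on $\Delta$. For $n\ge1$, put
\[
\Phi_n=\frac{(1+X)^{p^n}-1}{(1+X)^{p^{n-1}}-1},\qquad \Lambda_n=\Lambda/(\Phi_n).
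\]
The ring $\Lambda_n$ is free over $\cO$, and $\Lambda_n/\varpi=\FF[X]/(X^{p^n-p^{n-1}})$. A bar denotes reduction modulo $\varpi$.

\section{Modular symbols and their depletions}\label{sec:symbols}

\subsection{The symbol of an eigenform}
Put $w=k-2$, and let $\cO[z]_w$ be the module of polynomials of degree at most $w$. Let $\Symb(N)$ be the module of weight $k$ modular symbols for $\Gamma_1(N)$ over $\cO$, that is, of equivariant homomorphisms from $\mathrm{Div}^0(\mathbb{P}^1(\QQ))$ to $\Hom_\cO(\cO[z]_w,\cO)$. Since $w<p$, this coefficient module is the usual $\mathrm{Sym}^w\cO^2$. We write $\eta(x,P)$ for the value of a symbol $\eta$ on the divisor $(\infty)-(x)$ and the polynomial $P$. These values determine $\eta$.

A cusp form $h$ gives a complex symbol of sign $\pm=(-1)^i$, namely
\[
I_h(x,P)=\pi\sqrt{-1}\left(\int_x^\infty h(z)P(z)\,dz\pm\int_{-x}^\infty h(z)P(-z)\,dz\right).
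\]
A \emph{cohomological period} of $f$ is a number $\Omega_f^\pm$ such that $\eta_f=I_f/\Omega_f^\pm$ is $\cO$-valued and non-zero modulo $\varpi$. Such a period exists and is unique up to $\cO^\times$ \cite[\S2.2]{PW}.

Integrating the identities $f(z+1)=f(z)$ and
$a_p(f)f(z)=p^{-1}\sum_{b=0}^{p-1}f(\frac{z+b}{p})+\epsilon_f(p)p^{k-1}f(pz)$
shows that $\eta=\eta_f$ satisfies
\begin{align}
\eta(x+1,P(z))&=\eta(x,P(z+1)),\label{eq:transl}\\
a_p(f)\,\eta(px,P)&=\sum_{b=0}^{p-1}\eta\bigl(x+b/p,\,P(pz-b)\bigr)+\epsilon_f(p)\,\eta\bigl(p^2x,\,p^wP(z/p)\bigr).\label{eq:hecke}
\end{align}
For a prime $\ell\ne p$, the operator $V_\ell:h(z)\mapsto h(\ell z)$ acts on symbols by
\begin{equation}\label{eq:V}
(V_\ell\eta)(x,P)=\ell^{-1}\eta\bigl(\ell x,P(z/\ell)\bigr).
\end{equation}
It preserves integrality. Since it commutes with $T_p$, both relations also hold for any symbol obtained from $\eta_f$ by applying a polynomial in such operators.

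\subsection{Removing Euler factors}
The following lemma takes the place of Ihara's lemma.

\begin{lemma}\label{lem:deplete}
Let $\eta$ be an $\cO$-valued symbol satisfying \eqref{eq:transl} and \eqref{eq:hecke}. Let $\ell\ne p$ be a prime, and let $\cP\in\cO[T]$ have constant term $1$. If $\cP(V_\ell)\eta\equiv0\bmod\varpi$, then $\eta\equiv0\bmod\varpi$.
\end{lemma}

\begin{proof}
We work modulo $\varpi$ and write $[x]=\eta(x,1)$. Since $a_p(f)=0$ in $\FF$, taking $P=z^w$ in \eqref{eq:hecke} gives
\begin{equation}\label{eq:modp}
\epsilon_f(p)\,\eta(p^2x,z^w)=-\sum_{b=0}^{p-1}(-b)^w\,[x+b/p],
\end{equation}
where $0^0=1$. Fix an integer $m\ge1$ prime to $p$. It suffices to show that $\eta(y,\cdot)=0$ for all $y$ in $D=m^{-1}\ZZ[1/p]$.

As $T$ is a unit in the finite ring $\FF[T]/(\cP)$, we have $V_\ell^e\eta=\eta$ for some $e\ge1$. After replacing $e$ by a multiple, the integer $u=\ell^e$ satisfies $p\mid u-1$ and $m\mid u(u-1)$. Then
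\[
[ux]=[x]=[x+1]\qquad(x\in\QQ).
\]
The powers of $u$ are dense in $1+p^s\Zp$, where $s=\ord_p(u-1)$. Let $x\in D$ with $\ord_p(x)<-s$, and let $x'=x+b/p$ with $b\in\ZZ$. Then $x'/x\in1+p^s\Zp$, so $u^jx-x'\in\Zp$ for some $j\ge0$. The number $u(u^jx-x')=u(u^j-1)x-ub/p$ also lies in $\ZZ[1/p]$, so it is an integer. Hence $[x]=[u^{j+1}x]=[ux']=[x']$. Now $\sum_b(-b)^w=0$ in $\FF_p$, because $w<p-1$. Therefore \eqref{eq:modp} gives
\begin{equation}\label{eq:deep}
\eta(y,z^w)=0\qquad\text{for all $y\in D$ with $\ord_p(y)<2-s$.}
\end{equation}

Let $Z=\{y\in D:\ord_p(y)\le0,\ \eta(y,z^w)\ne0\}$. If $y\in D$ and $\eta(y,\cdot)\ne0$, then some translate $y+t$ with $t\in\ZZ$ lies in $Z$. Indeed, $\ord_p(y+t)\le0$ for at least $p-1\ge w+1$ residue classes $t\bmod p$. The corresponding polynomials $(z+t)^w$ span $\FF[z]_w$ by Vandermonde's determinant, and $\eta(y+t,z^w)=\eta(y,(z+t)^w)$.

It remains to see that $Z$ is empty. If not, then by \eqref{eq:deep} it has an element $y$ of least valuation. By \eqref{eq:modp}, we have $[y']\ne0$ for some $y'=y/p^2+b/p$. Some integer translate of $y'$ then lies in $Z$. Its valuation is $\ord_p(y)-2$, a contradiction.
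\end{proof}

Let $\cP_\ell(f,T)=1-a_\ell(f)T+\epsilon_f(\ell)\ell^{k-1}T^2$, with $\epsilon_f(\ell)=0$ if $\ell\mid N_f$. Define
\[
F=\prod_{\ell\in\Sigma_0}\cP_\ell(f,V_\ell)\,f=\sum_{\gcd(m,N_fN_g)=1}a_m(f)q^m,
\qquad
\eta_F=\prod_{\ell\in\Sigma_0}\cP_\ell(f,V_\ell)\,\eta_f=I_F/\Omega_f^\pm,
\]
and define $G$ and $\eta_G$ from $g$ in the same way. Both $F$ and $G$ are eigenforms for all Hecke operators of level $M=N_fN_g\prod_{\ell\in\Sigma_0}\ell^2$. Assumption~\ref{as:cong} gives
\begin{equation}\label{eq:FG}
F\equiv G\bmod\varpi^r,\qquad \epsilon_f(d)\equiv\epsilon_g(d)\bmod\varpi^r\quad\text{for $\gcd(d,M)=1$}.
\end{equation}
For the second congruence, choose a prime $\ell\ne p$ with $\ell\equiv d\bmod M$ and use $\epsilon(\ell)\ell^{k-1}=a_\ell^2-a_{\ell^2}$.

We use multiplicity one in the following form.

\begin{theorem}[Faltings--Jordan]\label{thm:FJ}
Suppose that $M\ge4$, $p\nmid M$ and $p>k$. Let $\fm$ be a maximal ideal of the full Hecke algebra of weight $k$ and level $\Gamma_1(M)$ over $\cO$ whose residual representation is absolutely irreducible. For each sign, there is an isomorphism of Hecke modules
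\[
\Symb(M)^\pm_\fm\cong S_k(\Gamma_1(M),\cO)_\fm.
\]
\end{theorem}

See \cite[Theorem~2.1]{FJ} and \cite[Theorem~1.13]{Vat}. The result is stated there for parabolic cohomology, which has the same localization because boundary symbols are Eisenstein.

\begin{proposition}\label{prop:symb}
The cohomological periods can be chosen so that $\eta_F\equiv\eta_G\bmod\varpi^r$.
\end{proposition}

\begin{proof}
By \eqref{eq:FG}, the forms $F$ and $G$ determine the same maximal ideal $\fm$. An eigenform is determined up to a scalar by its eigenvalues, so the isomorphism of Theorem~\ref{thm:FJ} sends $\eta_F$ to $c_fF$ and $\eta_G$ to $c_gG$, with $c_f,c_g\in\cO$. Applying Lemma~\ref{lem:deplete} once for each $\ell\in\Sigma_0$ shows that $\eta_F$ and $\eta_G$ are non-zero modulo $\varpi$. Thus $c_f$ and $c_g$ are units, and we rescale the periods to make both equal to $1$. Now apply \eqref{eq:FG}.
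\end{proof}

We fix these periods. The choice depends on $i$ only through its parity.

\subsection{Mazur--Tate elements at $s=1$}
For an $\cO$-valued symbol $\eta$ and $n\ge1$, put
\[
\theta_n(\eta)=\sum_{a\in(\ZZ/p^{n+1}\ZZ)^\times}\eta(-a/p^{n+1},1)\,\sigma_a\in\Lambda_n.
\]
By \eqref{eq:V}, we have $\theta_n(V_\ell\eta)=\ell^{-1}\sigma_\ell^{-1}\theta_n(\eta)$. Therefore
\begin{equation}\label{eq:euler}
\theta_n(\eta_F)=\cE_f\,\theta_n(\eta_f),\qquad\text{where}\quad
\cE_f=\prod_{\ell\in\Sigma_0}\cE_\ell(f,\omega^i),\quad
\cE_\ell(f,\omega^i)=\cP_\ell(f,\ell^{-1}\sigma_\ell^{-1}).
\end{equation}
Each $\cE_\ell(f,\omega^i)$ is non-zero modulo $\varpi$, since $\bar\sigma_\ell\in\FF\lb X\rb$ is non-constant and hence transcendental over $\FF$.

\begin{remark}
The value of $\theta_n(\eta_f)$ at a character $\rho$ is a multiple of $L(f,\rho^{-1},1)$. This is why $\sigma_\ell^{-1}$ occurs in the series interpolating the Euler factor. With this normalization, the element $\gamma_v$ of \cite[\S4]{CL} has to be read as the geometric Frobenius.
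\end{remark}

\section{The sharp and flat $p$-adic $L$-functions}\label{sec:signed}

\subsection{Definition}
Let $\alpha$ and $\beta$ be the roots of $T^2-a_p(f)T+\epsilon_f(p)p^{k-1}$. The definition of the signed functions in \cite{BL,CL}, which we now recall, presupposes that $\alpha\ne\beta$. For $\Upsilon\in\{\alpha,\beta\}$, the $p$-adic $L$-function $L_p(f,\Upsilon,\omega^i)$ is a power series converging on the open unit disc. All we need is its interpolation property at characters of conductor $p^{n+1}$ \cite[Chapter~I, \S\S10--14]{MTT}:
\begin{equation}\label{eq:interp}
\Upsilon^{n+1}L_p(f,\Upsilon,\omega^i)\equiv\theta_n(\eta_f)\mod\Phi_n\qquad(n\ge1).
\end{equation}

From now on $\pi$ is a variable, and $\vp$ is the endomorphism $\pi\mapsto(1+\pi)^p-1$ of the $\cO$-algebra $\cO\lb\pi\rb$. Put $\mathsf q=\vp(\pi)/\pi$ and $\delta=p/(\mathsf q-\pi^{p-1})\in1+\pi\Zp\lb\pi\rb$, and set
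\[
B_f=\begin{bmatrix}a_p(f)\delta^{1-k}&\delta^{1-k}\\-\epsilon_f(p)\mathsf q^{k-1}&0\end{bmatrix},\qquad
A_f=B_f(0)^{-1},\qquad
Q_f=\begin{bmatrix}\alpha&-\beta\\-\alpha\beta&\alpha\beta\end{bmatrix}.
\]
The matrix $B_f$ is $P_f^{-1}$ in the notation of \cite{CL}. One checks that $A_f^{-1}Q_f=Q_f\,\mathrm{diag}(\alpha,\beta)$.

Let $\mel:\cO\lb\pi\rb\to\Lambda$ be the continuous $\cO$-linear bijection with $\mel((1+\pi)^b)=\sigma_{1+pb}$ for $b\in\Zp$. In other words, $\mel(h)$ is the inverse Mellin transform of $(1+\pi)\vp(h)$. Define
\[
C_{n,f}=\mel\bigl(\vp^{n-1}(B_f)\cdots\vp(B_f)B_f\bigr)\in M_2(\Lambda),
\]
and let $C'_{n,f}$ be its remainder modulo $\prod_{j=0}^{k-2}\bigl(\chi(\gamma)^{-jp^n}(1+X)^{p^n}-1\bigr)$. The matrices $A_f^{n+1}C'_{n,f}$ converge on the open unit disc to the logarithmic matrix $M_{\log,f}$ \cite[Lemmas~2.6--2.8]{BL}.

\begin{defn}
The \emph{signed $p$-adic $L$-functions} are the elements of $\Lambda\otimes_\cO E(\alpha)$ satisfying
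\[
\frac{1}{\alpha-\beta}\,Q_f\begin{bmatrix}L_p(f,\alpha,\omega^i)\\L_p(f,\beta,\omega^i)\end{bmatrix}=M_{\log,f}\,\bL_f,
\qquad
\bL_f=\begin{bmatrix}L_p(f,\sharp,\omega^i)\\L_p(f,\flat,\omega^i)\end{bmatrix}.
\]
They exist by \cite[Proposition~2.11]{BL}; see also \cite[Theorem~3.25]{LLZ10}.
\end{defn}

\subsection{Detecting divisibility}
Let $R_{n,f}$ be the first row of $C_{n,f}$, regarded as a linear map $\Lambda^2\to\Lambda_n$.

\begin{lemma}\label{lem:row}
For all $n\ge1$, we have $R_{n,f}\bL_f=\theta_n(\eta_f)$.
\end{lemma}

\begin{proof}
The class of $\sigma_{1+pb}$ modulo $\Phi_n$ depends only on $b\bmod p^n$. So $\mel$ sends multiples of $\vp^n(\pi)$ to multiples of $\Phi_n$. For $j\ge n$ we have $\vp^j(B_f)\equiv A_f^{-1}\bmod\vp^n(\pi)$, whence $M_{\log,f}\equiv A_f^{n+1}C_{n,f}\bmod\Phi_n$. By \eqref{eq:interp},
\[
C_{n,f}\bL_f\equiv\frac{1}{\alpha-\beta}\,Q_f\begin{bmatrix}\alpha^{n+1}L_p(f,\alpha,\omega^i)\\\beta^{n+1}L_p(f,\beta,\omega^i)\end{bmatrix}
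\equiv\begin{bmatrix}\theta_n(\eta_f)\\0\end{bmatrix}\mod\Phi_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:detect}
Let $v\in\Lambda[1/p]^2$ and $s\in\ZZ$. If $R_{n,f}v\in\varpi^s\Lambda_n$ for all $n\ge1$, then $v\in\varpi^s\Lambda^2$.
\end{lemma}

\begin{proof}
Modulo $\varpi$, the map $\mel$ preserves orders of vanishing. Indeed, for $u\in1+p\Zp$ we have
\[
\sigma_u\mel(h)=\mel\bigl((1+\pi)^{(u-1)/p}\,h((1+\pi)^u-1)\bigr).
\]
So $\mel(\pi^d\FF\lb\pi\rb)$ is an ideal of $\FF\lb X\rb$. It has codimension $d$, and is therefore $(X^d)$.

Write $*$ for any unit. Since $f$ is non-ordinary and $\bar{\mathsf q}=\pi^{p-1}$,
\begin{equation}\label{eq:Bbar}
\bar B_f=\begin{bmatrix}0&*\\ *\,\pi^{\kappa}&0\end{bmatrix},\qquad\kappa=(k-1)(p-1).
\end{equation}
As $\vp(\pi)\equiv\pi^p$, multiplying out shows that the first row of $\bar C_{n,f}$ is $(*X^{d_n},\,0)$ for even $n$ and $(0,\,*X^{d_n})$ for odd $n$, where
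\[
d_n=\kappa\sum_{1\le j\le n/2}p^{n-2j}<\frac{k-1}{p+1}\,p^n.
\]
By Assumption~\ref{as:FL}, $(p^n-p^{n-1})-d_n$ tends to infinity.

We may suppose that $v=\varpi^tv_0$ with $v_0\in\Lambda^2$ and $\bar v_0\ne0$. Some coordinate of $\bar v_0$ has finite order of vanishing $c$. For large $n$ of the parity that selects this coordinate, the reduction of $R_{n,f}v_0$ is $*X^{d_n+c}$, which is non-zero in $\FF[X]/(X^{p^n-p^{n-1}})$. Thus $R_{n,f}v_0\notin\varpi\Lambda_n$, and so $t\ge s$.
\end{proof}

\section{Proof of the congruence}\label{sec:cong}

\begin{theorem}\label{thm:cong}
The vectors $\bL_f$ and $\bL_g$ lie in $\Lambda^2$, and $\cE_f\bL_f\equiv\cE_g\bL_g\bmod\varpi^r$.
\end{theorem}

\begin{proof}
If $\alpha\notin E$, write $\bL_f=v+\alpha v'$ with $v,v'\in\Lambda[1/p]^2$. Lemma~\ref{lem:row} gives $R_{n,f}v'=0$ for all $n$, so $v'=0$ by Lemma~\ref{lem:detect}. Hence $\bL_f\in\Lambda[1/p]^2$ in every case. Since $\theta_n(\eta_f)\in\Lambda_n$, the same two lemmas give $\bL_f\in\Lambda^2$. Likewise $\bL_g\in\Lambda^2$.

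By Assumption~\ref{as:cong} and \eqref{eq:FG}, we have $B_f\equiv B_g\bmod\varpi^r$, and so $R_{n,f}\equiv R_{n,g}\bmod\varpi^r$. Lemma~\ref{lem:row}, equation \eqref{eq:euler} and Proposition~\ref{prop:symb} now give
\[
R_{n,f}(\cE_f\bL_f-\cE_g\bL_g)\equiv \cE_fR_{n,f}\bL_f-\cE_gR_{n,g}\bL_g=\theta_n(\eta_F)-\theta_n(\eta_G)\equiv0\mod\varpi^r\Lambda_n
\]
for all $n\ge1$. Apply Lemma~\ref{lem:detect} with $s=r$.
\end{proof}

\section{Comparison of Iwasawa invariants}

For $h\in\Lambda$, let $\nu(h)\in\ZZ_{\ge0}\cup\{\infty\}$ be the order of vanishing of $\bar h$ at $X=0$. The function $\nu$ is additive on products. It is finite exactly when $\mu(h)=0$, and then $\nu(h)=\lambda(h)$.

\subsection{Analytic invariants}\label{sec:an}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Integrality and \eqref{eq:main} are Theorem~\ref{thm:cong}. Applying $\nu$ to \eqref{eq:main} gives
\[
\nu\bigl(L_p(f,\natural,\omega^i)\bigr)+\sum_{\ell\in\Sigma_0}\be_\ell(f,\omega^i)=\nu\bigl(L_p(g,\natural,\omega^i)\bigr)+\sum_{\ell\in\Sigma_0}\be_\ell(g,\omega^i),
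\]
because the Euler factors are non-zero modulo $\varpi$. The assertions on $\mu$ and $\lambda$ follow.
\end{proof}

\subsection{Algebraic invariants}\label{sec:alg}
Let $f$ and $g$ be newforms. Let $T_f$ be a Galois-stable lattice in Deligne's representation, normalized so that the arithmetic Frobenius $\Frob_\ell$ has trace $a_\ell(f)$ for $\ell\nmid pN_f$. Put $W_f=\Hom_\cO(T_f,E/\cO)(1)$.

We recall the Coleman maps from \cite[\S2]{BL}, which builds on \cite{Ber,LLZ10}. The $(\vp,\cG_\infty)$-module $\mathbb D(T_f)$ has a basis $n_1,n_2$ such that $(\vp n_1,\vp n_2)=(n_1,n_2)B_f^{-1}$, and in which $\cG_\infty$ acts by matrices in $1+\pi M_2(\cO\lb\pi\rb)$. Let $\psi$ be the usual left inverse of $\vp$. The vectors $(1+\pi)\vp n_1$ and $(1+\pi)\vp n_2$ form an $\cO\lb\cG_\infty\rb$-basis of
\[
\mathcal N=\bigl(\cO\lb\pi\rb\vp n_1+\cO\lb\pi\rb\vp n_2\bigr)^{\psi=0}.
\]
Under Fontaine's functorial identification $\HIw(\Qp,T_f)=\mathbb D(T_f)^{\psi=1}$, the Coleman maps are defined by
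\begin{equation}\label{eq:col}
(1-\vp)x=\Col_f^\sharp(x)\cdot(1+\pi)\vp n_1+\Col_f^\flat(x)\cdot(1+\pi)\vp n_2.
\end{equation}
The $\omega^i$-component $J_f$ of the image of $\Col_f^\natural$ has finite index in $\xi_f\Lambda$, where $\xi_f$ is a product of distinguished linear polynomials (\cite[Theorem~2.14]{BL}, \cite[\S5]{LLZ11}).

The signed Selmer group consists of the classes in $H^1(\QQ_\infty,W_f)$ that are locally trivial away from $p$ and orthogonal to $\ker\Col_f^\natural$ at $p$. Its Pontryagin dual is $\cX^\natural(f)$. As in \cite{CL}, we use Kato's divisibility (\cite[Theorems~12.4 and~12.5]{Kat}; see the proofs of \cite[Theorem~6.5 and Corollary~6.8]{LLZ10}): if $L_p(f,\natural,\omega^i)\ne0$, then $\cX^\natural(f)^{\omega^i}$ is torsion and
\begin{equation}\label{eq:kato}
p^mL_p(f,\natural,\omega^i)\in\xi_f\Char_\Lambda\bigl(\cX^\natural(f)^{\omega^i}\bigr)\qquad\text{for some $m\ge0$.}
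\end{equation}

Since $\bar T_f$ is irreducible on $G_{\Qp}$, local duality gives $H^2_{\mathrm{Iw}}(\Qp,T_f)=0$. Hence $\HIw(\Qp,\bar T_f)=\HIw(\Qp,T_f)/\varpi$, and the Coleman maps reduce to maps on this group.

\begin{lemma}\label{lem:col}
There is a $G_\QQ$-isomorphism $\bar T_f\cong\bar T_g$ that identifies the reductions of $\Col_f^\natural$ and $\Col_g^\natural$.
\end{lemma}

\begin{proof}
Take any $G_\QQ$-isomorphism. Let $U=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\mathrm{GL}_2(\FF(\!(\pi)\!))$ be the matrix of the induced map $\mathbb D(\bar T_f)\to\mathbb D(\bar T_g)$. As $\bar B_f=\bar B_g$, compatibility with $\vp$ reads $\bar B_fU=\vp(U)\bar B_f$. By \eqref{eq:Bbar}, this says
\[
d=\vp(a),\qquad a=\vp(d),\qquad c=*\,\pi^\kappa\vp(b),\qquad \pi^\kappa b=*\,\vp(c).
\]
So $a=d\in\FF$. If $b\ne0$, then $b$ has valuation $e=-\kappa/(p+1)$ and $c$ has valuation $-e$. Comparing the terms of lowest order in the compatibility with $\tau\in\cG_\infty$ then gives $\chi(\tau)^e\equiv1\bmod p$ for every $\tau$. This is impossible because $0<-e<p-1$. Hence $b=c=0$, and after rescaling $U=1$.

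Finally, $\mathcal N/\varpi$ embeds in $\mathbb D(\bar T_f)$ because $\vp n_1,\vp n_2$ is a basis of $\mathbb D(T_f)$. So the reduction of \eqref{eq:col} determines the reduced Coleman maps, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The modules are torsion by Kato's theorem. Let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S=\Sigma_0\cup\{p,\infty\}$. Let $\TT=T_f\otimes_\cO\Lambda$, where $\tau\in G_S$ acts on $\Lambda$ by $\sigma_{\chi(\tau)}^{-1}$. By Shapiro's lemma, the cohomology of $\TT$ is the $\omega^i$-component of the Iwasawa cohomology of $T_f$. Put $\bH^j=H^j(G_S,\TT)$.

The complexes $R\Gamma(G_S,\TT)$ and $R\Gamma(\Qp,\TT)$ are perfect, and their formation commutes with base change \cite[Proposition~1.6.5]{FK}. By residual irreducibility and the global Euler characteristic formula, the first is represented by a map $\partial:\Lambda^{d+1}\to\Lambda^d$ in degrees $1$ and $2$. The second is represented by the free module $H^1(\Qp,\TT)$ in degree $1$. Localization followed by $\Col_f^\natural$ is therefore represented by a linear form $c:\Lambda^{d+1}\to\Lambda$. Let $D_f$ be the determinant of the square matrix $(\partial,c)$, and let $Y$ be its cokernel. There is an exact sequence
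\begin{equation}\label{eq:Y}
\bH^1\xrightarrow{\ \Col_f^\natural\ }\Lambda\longrightarrow Y\longrightarrow\bH^2\longrightarrow0.
\end{equation}
The same construction modulo $\varpi$ gives an exact sequence
\[
H^1(G_S,\bar\TT)\longrightarrow\FF\lb X\rb\longrightarrow Y/\varpi\longrightarrow H^2(G_S,\bar\TT)\longrightarrow0.
\]
Thus $\nu(D_f)=\dim_\FF Y/\varpi$ depends only on $\bar T_f$ and its reduced Coleman map. By Lemma~\ref{lem:col},
\begin{equation}\label{eq:nuD}
\nu(D_f)=\nu(D_g).
\end{equation}

Next, since $H^2(\Qp,\TT)$ and $H^0(\QQ_\infty,W_f)$ vanish, Poitou--Tate duality gives the exact sequence
\begin{equation}\label{eq:PT}
\bH^1\xrightarrow{\ \Col_f^\natural\ }J_f\longrightarrow\cX^\natural(f)^{\omega^i}\longrightarrow\bH^2\longrightarrow\bigoplus_{\ell\in\Sigma_0}H^2(\QQ_\ell,\TT)\longrightarrow0.
\end{equation}
By local duality, $H^2(\QQ_\ell,\TT)$ is the cokernel of $1-\ell^{-1}\sigma_\ell^{-1}\Frob_\ell$ on $(T_f)_{\mathcal I_\ell}\otimes\Lambda$, where $\mathcal I_\ell$ is the inertia group. The torsion of $(T_f)_{\mathcal I_\ell}$ contributes a finite module, since $\bar\sigma_\ell$ is transcendental over $\FF$. On the free quotient, $\det(1-T\Frob_\ell)=\cP_\ell(f,T)$ by \cite{Car}. So $\cE_\ell(f,\omega^i)$ generates the characteristic ideal of $H^2(\QQ_\ell,\TT)$; compare \cite[Proposition~2.4]{GV}. Taking characteristic ideals in \eqref{eq:Y} and \eqref{eq:PT}, we obtain
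\[
(D_f)=\xi_f\,\cE_f\,\Char_\Lambda\bigl(\cX^\natural(f)^{\omega^i}\bigr).
\]
The same holds for $g$. Apply $\nu$ and use \eqref{eq:nuD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
As the $\mu$-invariants vanish, both $p$-adic $L$-functions are non-zero and \eqref{eq:kato} holds with $m=0$. The main conjecture for $\cX^\natural(f)^{\omega^i}$ is therefore equivalent to the vanishing of
\[
\lambda(f,\omega^i)^\natural_\an-\lambda(f,\omega^i)^\natural_\alg-\deg\xi_f,
\]
and similarly for $g$. By Theorems~\ref{thmA} and~\ref{thmB}, this integer is the same for the two forms.
\end{proof}

\end{document}
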